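# NORMAL APPROXIMATION FOR PLUG-IN LEVEL SET ESTIMATES OVER THE FULL RANGE OF BANDWIDTHS

Claude

*Autonomous unpublished manuscript*

Mason and Polonik proved that the measure of the symmetric difference between a density level set and its kernel plug-in estimator is asymptotically normal for strongly undersmoothed bandwidths. We prove a Berry–Esseen bound for all bandwidths with $h_n\to0$ and $nh_n\to\infty$, and show that its rate is attained. A condition on the bias is needed only when the bias dominates the noise. For the usual losses this condition is automatic if the density is analytic, but without it normality can fail for a $C^\infty$ density. In dimension one we also identify the nonnormal limits.

*AMS subject classifications.* 60F05, 62E20, 62G07.

*Key words and phrases.* Berry–Esseen bound, kernel density estimator, level set estimation, Poissonization.

## 1. Introduction

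Let $X_1,X_2,\ldots$ be independent with density $f$ on $\mathbb R^d$, and fix $c>0$. The level set $C(c)=\{f\ge c\}$ is commonly estimated by $\mathbb C_n(c)=\{f_n\ge c\}$, where

$$f_n(x)=\frac1{nh_n}\sum_{i=1}^nK\Big(\frac{x-X_i}{b_n}\Big),\qquad b_n=h_n^{1/d}.$$

Given a measure $G$ with density $g$, we study the loss

$$D_n=G\big(\mathbb C_n(c)\,\Delta\,C(c)\big).$$

The main examples are Lebesgue measure, $g=1$, and the excess risk, $g=|f-c|$. In general $g$ will behave like $|f-c|^p$ near the boundary $\beta=\{f=c\}$.

Mason and Polonik (2009) showed that $D_n$ is asymptotically normal if $nh_n/\log n\to\infty$ and $nb_n^{d+2}$ has a finite limit, which must be zero when $d=1$. They assumed that $f\in C^2$, that $K\ge0$, and that the components of $\beta$ are diffeomorphic to spheres. Their bandwidth condition excludes $b_n\asymp n^{-1/(d+4)}$, the order that minimizes the risk for second-order kernels.

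To describe our result, put

$$\varepsilon_n=(nh_n)^{-1/2},\qquad r_n=\varepsilon_n+\sup_\beta|Ef_n-c|,$$

$$a_n=\frac{\sqrt{n(b_n+\varepsilon_n)}}{r_n^p},\qquad \delta_n=\Big(\frac{h_n}{b_n+\varepsilon_n}\Big)^{1/2}\asymp\min\big\{(nh_n^3)^{1/4},\,b_n^{(d-1)/2}\big\}.$$

For a random variable $\xi$ let

$$\mathcal K(\xi)=\sup_x\big|P\{\xi-E\xi\le x\sqrt{\operatorname{Var}\xi}\}-\Phi(x)\big|.$$

We prove that $\operatorname{Var}D_n\asymp a_n^{-2}$ and $\mathcal K(D_n)=O(\delta_n)$ when $h_n\to0$ and $nh_n\to\infty$, subject to a condition on the bias in the oversmoothed range. For $d\ge2$ we always have $\delta_n\to0$. The density need only be $C^1$ near $\beta$, the kernel may change sign, and the topology of $\beta$ is arbitrary.

Section 2 states the results, lists the assumptions and gives the proofs. It ends with an example.

**1.1. Related work and literature.** Cadre (2006) proved a law of large numbers for $D_n$. The risk $ED_n$ and closely related risks were expanded at the optimal bandwidth by Samworth and Wand (2010), Doss and Weng (2018) and Qiao (2020).

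Qiao (2020, Theorem 3.1) also approximates $D_n$ by a surface integral of $|f_n-f|^{p+1}$, with relative error $o_P(1)$. For $d\ge2$ this error is too large to determine the fluctuations. For $d=1$, smooth kernels and $nh_n^3/\log n\to\infty$, his result essentially gives the case $\theta=1$ of our Theorem 3. Qiao (2021) proves a central limit theorem for linear surface integrals of $f_n$, with the norming $\sqrt{nb_n}$ that also appears here. Chen, Genovese and Wasserman (2017) treat the Hausdorff distance. We know of no earlier central limit theorem for $D_n$ in dimension $d\geq 2$ beyond the range of Mason and Polonik, and of no rate of normal approximation.

For the $L_1$-norm of $f_n-Ef_n$, see Giné, Mason and Zaitsev (2003) and, for rates, Zaitsev (2014). Berry–Esseen bounds for other geometric functionals of random samples are given by Lachièze-Rey, Schulte and Yukich (2019) and Trauthwein and Yukich (2026).

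Like Mason and Polonik, we Poissonize, and we return to fixed sample size through the formula of Bartlett (1938), as in Beirlant and Mason (1995). To keep the exact rate we combine this formula with the method of Stein (1972) and Tikhomirov (1980). We also use the classical device of bounding a characteristic function by conditioning outside separated blocks; compare Götze and Hipp (1983).

## 2. Main results

The assumptions and the remaining notation are collected in Section 2.2.

**THEOREM 1.** *Let $d\ge1$ and assume* (D), (K), (G), (H) *and* (B). *Then*

$$\operatorname{Var}D_n\asymp a_n^{-2}\qquad\text{and}\qquad \mathcal K(D_n)=O(\delta_n).$$

*If* (L) *also holds, then $a_n^2\operatorname{Var}D_n\to\Gamma_2\in(0,\infty)$, with $\Gamma_2$ given by* (2.1).

**COROLLARY 1.** *Let $d\ge2$ and assume* (D), (K) *and* (G), *with $g_\pm>0$ on $\beta$. Suppose that one of the following holds:*

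(a) *$f$ is real analytic near $\beta$;*

(b) *$f$ is $C^2$ near $\beta$, $\int tK(t)\,dt=0$, and $A(y)=\frac12\int t^\top\nabla^2f(y)\,t\,K(t)\,dt$ is not identically zero on $\beta$.*

*Then $\mathcal K(D_n)=O(\delta_n)\to0$ for every bandwidth sequence with $h_n\to0$ and $nh_n\to\infty$.*

Both branches of the rate $\delta_n$ are attained.

**THEOREM 2.** *Under the assumptions of Theorem 1, including* (L), *we have $\mathcal K(D_n)\asymp\delta_n$ in each of these cases:*

(a) *$d\ge2$, $g=|f-c|$, $\theta=1$ and $\kappa>0$;*

(b) *$\theta=0$ and $g=|f-c|^p$, with $p$ large enough in terms of $c$ and $K$.*

For $d=1$, Theorem 1 gives normality when $nh_n^3\to0$, that is, when $\theta=0$. The next result covers $\theta>0$.

**THEOREM 3.** *Let $d=1$ and make the assumptions of Theorem 1, including* (L), *with $\theta>0$. Then $a_n(D_n-ED_n)\xrightarrow{d}\sum_{y\in\beta}(\Xi_y-E\Xi_y)$, where the $\Xi_y$ are independent and*

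$$\Xi_y\overset d=\frac1{\sqrt\theta\,|f'(y)|}\int_{\mathbb R}J_y\Big(\frac{(1-\theta)s}{\theta f'(y)},\,s\Big)\,ds.$$

*The limit is normal if and only if $\kappa=0$.*

Finally, (B) cannot be removed, and "analytic" cannot be replaced by "$C^\infty$" in Corollary 1.

**THEOREM 4.** *Let $d\ge2$ and $g=1$, and let $K$ be a spherically symmetric probability density satisfying* (K). *There are a compactly supported $C^\infty$ density and a level satisfying* (D), *with $\beta$ diffeomorphic to a sphere, and bandwidths satisfying* (H), *with the following property. Along a subsequence, affine images of $D_n$ converge in law to $|Z_0|$, where $Z_0$ is standard normal. Hence no centering and scaling makes $D_n$ asymptotically normal.*

**REMARK 1.** The hypotheses of Mason and Polonik imply all those of Theorem 1, with $p=1/\gamma_g$ in their notation. In their range, $a_n$ is asymptotic to a constant multiple of their norming $(n/h_n)^{1/4}(nh_n)^{p/2}$. So Theorem 1 contains their theorem.

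**REMARK 2.** Let $d=1$ and assume (D), (K), (G) and (H), with $g_\pm>0$ and $K$ a symmetric probability density. Let $f$ be $C^2$ near $\beta$, with $f''\ne0$ on $\beta$. Then (B) holds, and every subsequence has a further one satisfying (L). By Theorems 1 and 3,

$$\mathcal K(D_n)\to0\quad\text{if and only if}\quad\min\{nh_n^3,\,(nh_n^5)^{-1}\}\to0.$$

**REMARK 3.** Theorem 2 shows that $\delta_n$ cannot be improved under the assumptions of Theorem 1. We do not claim that it is the exact rate for every $G$, or when the bias dominates. Kernels with unbounded support are not treated.

### 2.1. Heuristics

The boundary of $\mathbb C_n(c)$ fluctuates in a layer of thickness $\varepsilon_n$, and $f_n$ has correlation length $b_n$. Cubes of side $b_n$ cut the layer into about $b_n^{1-d}\max(1,\varepsilon_n/b_n)\asymp\delta_n^{-2}$ weakly dependent pieces. Each has volume about $\varepsilon_n\delta_n^2$ and weight about $r_n^p$. This suggests the standard deviation $r_n^p\varepsilon_n\delta_n=a_n^{-1}$ and the rate $\delta_n$. The range of Mason and Polonik ends where the layer becomes thinner than one cube.

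### 2.2. Assumptions and notation

**(D)** $f$ is uniformly continuous, $0<c<\sup f$, $f$ is $C^1$ near $\beta$, and $\nabla f\ne0$ on $\beta$.

**(K)** $K$ is bounded and measurable, vanishes outside $\{|t|\le1/2\}$, and $\int K=1$.

**(G)** $g\ge0$ is bounded and measurable. There are $p\ge0$ and continuous functions $g_+,g_-$ on $\beta$, not both identically zero, such that $g(x)/|f(x)-c|^p\to g_\pm(y)$ as $x\to y\in\beta$ with $\pm(f(x)-c)>0$.

**(H)** $h_n\to0$ and $nh_n\to\infty$.

**(B)** Either (B.i) $r_n=O(\varepsilon_n)$, or (B.ii) there is a nonempty relatively open set $O\subset\beta$ on which $g_\pm>0$ and

$$\liminf_{n\to\infty}\ \inf_O\,(\varepsilon_n+|Ef_n-c|)/r_n>0.$$

From now on we drop the index $n$ from $h,b,\varepsilon,r,\delta$, and write $\bar f=Ef_n$. Put

$$\theta_n=\frac b{b+\varepsilon},\qquad\kappa_n=\frac\varepsilon r,\qquad m_n(y)=\frac{\bar f(y)-c}r\quad(y\in\beta).$$

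These are all at most one in absolute value. Let $\mathcal H$ be $(d-1)$-dimensional Hausdorff measure. The last assumption serves only to identify limits.

**(L)** $\theta_n\to\theta$, $\kappa_n\to\kappa$, and $m_n\to m$ uniformly on $\beta$. If $p=\kappa=0$, then $m\ne0$ $\mathcal H$-almost everywhere.

Let $Z$ be a measurable centered stationary Gaussian field with covariance

$$R(t)=c\int K(v)K(v+t)\,dv.$$

Put $\sigma_0^2=R(0)$ and $\rho=R/\sigma_0^2$. Let $\omega_y(a)$ equal $g_+(y)a^p$ for $a>0$, $-g_-(y)|a|^p$ for $a<0$, and $0$ for $a=0$. Set

$$J_y(t,s)=\omega_y(\kappa s-m(y))\,\big(I\{s\ge0\}-I\{Z(t)\ge-s\}\big).$$

Let $T_y=\nabla f(y)^\perp$, with Lebesgue measure $dz$ (the unit mass at $0$ if $d=1$). For $z\in T_y$ and $\tau\in\mathbb R$ put

$$t(z,\tau)=z+(1-\theta)\tau\,\nabla f(y)/|\nabla f(y)|^2.$$

For $k=2,3$, with $t_j=t(z_j,\tau_j)$ and cum denoting the joint cumulant, define

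$$\Gamma_k=\int_\beta\frac{d\mathcal H(y)}{|\nabla f(y)|^k}\int_{\mathbb R}ds\int\operatorname{cum}\Big(J_y(0,s),\,\big(J_y(t_j,s+\theta\tau_j)\big)_{j=1}^{k-1}\Big)\prod_{j=1}^{k-1}dz_j\,d\tau_j.\tag{2.1}$$

Below, $C$ and $\gamma$ are large and small positive constants that may change from line to line, $\|\cdot\|_k$ is the $L^k(P)$-norm, and $n$ is large.

**Discussion of (B), and proof of Corollary 1.** By (D), $f$ is bounded and vanishes at infinity, so $\beta$ is compact. Also $\sup_\beta|\bar f-c|\le Cb$. Hence (B.i) holds whenever $nb^{d+2}=O(1)$. Moreover, $\kappa=0$ forces $\theta=1$, while $\theta=0$ forces $\kappa=1$ and $m=0$.

In case (b) of the corollary, $\bar f-c=b^2(A+o(1))$ uniformly on $\beta$. So (B.ii) holds with $O=\{|A|>\frac12\max_\beta|A|\}$.

In case (a), $\bar f-c=\sum_{k\ge1}b^kA_k$ on $\beta$ for small $b$, where the $A_k$ are continuous and $|A_k|\le C^k$. If all $A_k$ vanish on $\beta$, then (B.i) holds. Otherwise argue as in (b), using the first $A_k$ that does not vanish identically. Since $\delta^2\le b^{d-1}$, the corollary follows from Theorem 1. $\square$

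### 2.3. De-Poissonization with a rate

Let $N$ be Poisson with mean $n$ and independent of the sample, and let $\Pi=\{X_1,\ldots,X_N\}$. Put $Q_j=b(j+[0,1)^d)$ for $j\in\mathbb Z^d$. Distances between indices are taken in the maximum norm.

**PROPOSITION 2.1.** *Let $f$ be bounded, assume* (H), *and let $\delta\le1$ be any sequence with $h^{1/2}=o(\delta)$. Let $\zeta_j$ be a centered function of the points of $\Pi$ in the cubes $Q_k$ with $|k-j|\le1$, and put $S=\sum_j\zeta_j$. Suppose that for some $c_1>0$:*

(i) *$\max_j\|\zeta_j\|_4\le C\delta$ and $\sum_j\|\zeta_j\|_4\le C/\delta$;*

(ii) *$\operatorname{Var}S\ge c_1$;*

(iii) *there is a fixed ball on which $f\ge c_1$, and $\|\zeta_j\|_2\le h^{1/2}e^{-c_1nh}$ whenever $Q_j$ meets this ball.*

*Let $S^*$ have the law of $S$ given $N=n$. Then $\operatorname{Var}S^*=\operatorname{Var}S+o(1)$ and $\mathcal K(S^*)=O(\delta)$. If moreover $\delta\to0$ and $\liminf|ES^3|/\delta>0$, then $\mathcal K(S^*)\asymp\delta$.*

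PROOF. *Step 1: decorrelation.* Let $N_j$ count the points of $\Pi$ in $Q_j$. Put

$$q_j=P\{X_1\in Q_j\}\le Ch,\qquad \nu_j=\frac{N_j-nq_j}{\sqrt n},\qquad V=\sum_j\nu_j=\frac{N-n}{\sqrt n}.$$

The formulas for Poisson moments give $\|\nu_j\|_4\le Ch^{1/2}$ and $\sum_jE|\nu_j|^k\le Ch^{(k-2)/2}$ for $k=2,3,4$. By (i), $\operatorname{Var}S\le C$ and $\alpha:=E(SV)=O(h^{1/2}/\delta)=o(1)$. Set

$$\sigma^2=\operatorname{Var}S-\alpha^2,\qquad\xi_j=(\zeta_j-\alpha\nu_j)/\sigma,\qquad W=\sum_j\xi_j.$$

Then $EW^2=1$, $E(WV)=0$, and $W=S/\sigma$ on $\{N=n\}$. Also

$$\sum_j\big(E|\xi_j|^k+E|\nu_j|^k\big)\le C\delta^{k-2},\qquad k=3,4.\tag{2.2}$$

Fourier inversion on $\mathbb Z$ gives Bartlett's formula: for integrable $F$,

$$E[F\mid N=n]=\int E[Fe^{iuV}]\,\varpi(du).\tag{2.3}$$

Here $\varpi$ is Lebesgue measure on $[-\pi\sqrt n,\pi\sqrt n]$ multiplied by $(2\pi\sqrt n\,P\{N=n\})^{-1}=(2\pi)^{-1/2}+O(1/n)$.

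*Step 2: decay of the characteristic function.* Put $T=tW+uV$, and let $\mathcal G_l$ be generated by the points in the cubes within distance $5$ of $l$. We claim that for a small $\gamma_0>0$, uniformly in $l$,

$$\big|E[e^{iT}\mid\mathcal G_l]\big|\le Ce^{-\gamma(t^2+u^2)}\qquad\text{for }|t|\le\gamma_0/\delta,\ |u|\le\pi\sqrt n.\tag{2.4}$$

Write $T=t'S+u'V$. Then $t'^2+u'^2\asymp t^2+u^2$ and $|u'|\le\frac32\pi\sqrt n$. Let $\mathcal F_j$ be generated by the points outside $Q_j$, and put

$$\eta_j=\sum_{|k-j|\le1}\zeta_k,\qquad\phi_j=E[e^{i(t'\eta_j+u'\nu_j)}\mid\mathcal F_j],$$

$$v_j=E\operatorname{Var}(\eta_j\mid\mathcal F_j)=E\operatorname{Var}(S\mid\mathcal F_j).$$

Let $\mathcal I$ be a finite set of indices that are congruent modulo $5$ and at distance more than $7$ from $l$. The $\phi_j$, $j\in\mathcal I$, are independent of each other and of $\mathcal G_l$. Conditioning on the points outside $\bigcup_{j\in\mathcal I}Q_j$ gives

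$$\big|E[e^{iT}\mid\mathcal G_l]\big|\le\prod_{j\in\mathcal I}E|\phi_j|.$$

For real $X$ and $Y$ we have $|Ee^{i(X+Y)}-Ee^{iX}Ee^{iY}|\le(\operatorname{Var}X\operatorname{Var}Y)^{1/2}$. Applied conditionally on $\mathcal F_j$, this yields

$$E|\phi_j|\le\min\Big\{E\big|E[e^{it'\eta_j}\mid\mathcal F_j]\big|,\ |Ee^{iu'\nu_j}|\Big\}+|t'u'|\sqrt{v_jq_j}.\tag{2.5}$$

Suppose first that $|u'|\le|t'|$. Let $\eta_j'$ be a copy of $\eta_j$ that is conditionally independent of it given $\mathcal F_j$. Since $x\le(1+x^2)/2$, the first entry of the minimum is at most

$$\tfrac12\big(1+E\cos t'(\eta_j-\eta_j')\big)\le1-\tfrac12t'^2v_j+C|t'|^3E|\eta_j|^3.$$

The Efron–Stein (1981) inequality for functions of independent variables states that $\operatorname{Var}S\le\sum_jv_j$. As $v_j\le C\delta^2$, we can therefore choose $\mathcal I$, within one of the $5^d$ residue classes, with $\sum_{\mathcal I}v_j\ge\gamma-C\delta^2$. Further, $\sum_jE|\eta_j|^3\le C\delta$ and $\sum_j\sqrt{v_jq_j}\le Ch^{1/2}/\delta=o(1)$. So the product is at most

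$$\exp\big\{-t'^2\big(\gamma-C\delta^2-C|t'|\delta-o(1)\big)\big\}.$$

This proves (2.4) in the first case, if $\gamma_0$ is small.

Now let $|u'|>|t'|$. Choose for $\mathcal I$ at least $\gamma/h$ cubes well inside the ball in (iii), and put $x=u'^2h\le Cnh$. We have

$$|Ee^{iu'\nu_j}|=\exp\{-nq_j(1-\cos(u'/\sqrt n))\}\le e^{-\gamma x},$$

so (2.5) gives $E|\phi_j|\le e^{-\gamma x}+Cxe^{-c_1nh}$. Fix $\gamma'\le\gamma/2$ so small that $\gamma'x\le c_1nh/2$ throughout this range of $x$. Then

$$e^{-\gamma'x}-e^{-\gamma x}\ge e^{-c_1nh/2}\big(1-e^{-\gamma x/2}\big)\ge Cxe^{-c_1nh},$$

because $nh\to\infty$. Hence $E|\phi_j|\le e^{-\gamma'x}$, and multiplying over $\mathcal I$ proves (2.4).

*Step 3: a differential equation.* Let $\psi(t,u)=Ee^{iT}$. Let $A_j$, $B_j$ and $B_j'$ be the sums of $t\xi_k+u\nu_k$ over $|k-j|\le2$, $4$ and $6$, respectively. Define

$$Y_j=\xi_j(1-e^{-iA_j}-iA_j)+i\big(\xi_jA_j-E\xi_jA_j\big)(1-e^{-iB_j}).$$

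Since $T-A_j$ is independent of $\xi_j$, and $T-B_j$ is independent of $\xi_jA_j$,

$$E[\xi_je^{iT}]=iE[\xi_jA_j]\,\psi+E[Y_je^{iT}].$$

Also $\sum_jE[\xi_jA_j]=E(WT)=t$. Therefore

$$\partial_t\psi+t\psi=\mathcal E(t,u):=i\sum_jE[Y_je^{iT}].$$

The variable $Y_j$ is $\mathcal G_j$-measurable. By (2.2) and Hölder's inequality, $\sum_jE|Y_j|\le C(t^2+u^2)\delta$. So in the range of (2.4),

$$|\mathcal E(t,u)|\le C\delta e^{-\gamma(t^2+u^2)}.\tag{2.6}$$

Let $\psi_n$ be the characteristic function of $S^*/\sigma$. By (2.3) and (2.6), $|\psi_n'(t)+t\psi_n(t)|\le C\delta e^{-\gamma t^2}$. Since $\psi_n(0)=1$, integration gives

$$|\psi_n(t)-e^{-t^2/2}|\le C\delta|t|e^{-\gamma t^2},\qquad|t|\le\gamma_0/\delta.$$

Esseen's smoothing inequality [Feller (1971), XVI.3] bounds the Kolmogorov distance to $\Phi$ by $C\int_{-L}^L|\psi_n(t)-e^{-t^2/2}|\,|t|^{-1}dt+C/L$. With $L=\gamma_0/\delta$ we obtain

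$$\sup_x|P\{S^*\le\sigma x\}-\Phi(x)|\le C\delta.\tag{2.7}$$

*Step 4: mean and variance.* Put $\chi(u)=Ee^{iuV}$ and $E_uF=E[Fe^{iuV}]/\chi(u)$. Suppose $F$ depends only on the points in a union $A$ of cubes, and let $\nu_A$ be the corresponding sum of the $\nu_j$. Then

$$E_uF=E[Fe^{iu\nu_A}]/Ee^{iu\nu_A}.$$

In particular, $E_u$ factorizes over functions of disjoint sets of cubes. For boundedly many cubes, $|\log Ee^{iu\nu_A}|\le Chu^2$ and $\|\nu_A\|_4\le Ch^{1/2}$.

Write $O^*(x)$ for a quantity bounded by $Cx(1+|u|)^Ce^{Chu^2}$. Expanding $e^{iu\nu_A}$, we get

$$E_u\zeta_j=iuE(\zeta_jV)+O^*(h\|\zeta_j\|_4),$$

$$E_u(\zeta_j\zeta_k)-E_u\zeta_j\,E_u\zeta_k=E(\zeta_j\zeta_k)+O^*(h^{1/2}\|\zeta_j\|_4\|\zeta_k\|_4).$$

In the second line the left side and $E(\zeta_j\zeta_k)$ both vanish if $|j-k|>2$. Summing and using (i),

$$E_uS=iu\alpha+O^*(h^{1/2}),\qquad E_uS^2=\operatorname{Var}S-u^2\alpha^2+O^*(h^{1/2}).$$

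On $|u|\le\pi\sqrt n$ we have $|\chi(u)-e^{-u^2/2}|\le Cn^{-1/2}e^{-\gamma u^2}$, and $n^{-1/2}\le h^{1/2}$. Thus (2.3) gives

$$ES^*=O(h^{1/2}),\qquad\operatorname{Var}S^*=\sigma^2+O(h^{1/2}).$$

Hence the left side of (2.7) differs from $\mathcal K(S^*)$ by $O(h^{1/2})=o(\delta)$. This proves the first two assertions.

*Step 5: the lower bound.* Fix $t$ and $u$. Since $T-B_j'$ is independent of $Y_j$,

$$E[Y_je^{iT}]-\psi\,EY_j=E\big[(Y_j-EY_j)(1-e^{-iB_j'})e^{iT}\big].$$

By (2.2), the sum of these terms over $j$ is $O(\delta^2)$. Taylor's formula and (2.2) also give

$$\sum_jEY_j=\sum_j\big(\tfrac12E\xi_jA_j^2-E\xi_jA_jB_j\big)+O(\delta^2)=-\tfrac12E(WT^2)+O(\delta^2).$$

The last equality uses $E\xi_j(T-A_j)^2=0$ and $E\xi_jA_j(T-B_j)=0$.

Each third moment of $(S,V)$ that contains $V$ is a sum over neighboring triples of indices. By Hölder's inequality it is $O(\delta^{2/3}h^{1/6})=o(\delta)$. With $\mu_3=ES^3/\sigma^3=O(\delta)$, it follows that

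$$\mathcal E(t,u)=-\tfrac i2t^2\mu_3\,\psi(t,u)+o(\delta).$$

By (2.4) and (2.6) we may integrate this against $\varpi$, using dominated convergence. Solving the resulting equation gives

$$\psi_n(t)-e^{-t^2/2}=-\tfrac i6\mu_3t^3e^{-t^2/2}+o(\delta),$$

locally uniformly in $t$. Take $\phi\in C_c^\infty(\mathbb R)$ with $\int\phi(t)t^3e^{-t^2/2}dt\ne0$. Then

$$\gamma\delta\le\Big|\int\phi(t)\big(\psi_n(t)-e^{-t^2/2}\big)dt\Big|\le\int|\hat\phi'(x)|\,dx\cdot\sup_x|P\{S^*\le\sigma x\}-\Phi(x)|.$$

Together with Step 4, this completes the proof. $\square$

### 2.4. Proof of Theorem 1

**Coordinates near the boundary.** Cover $\beta$ by finitely many small open boxes, near whose closures $f$ is $C^1$ and $|f-c|<c/2$. Choose them so that, in suitable orthonormal coordinates, $\partial_df\ge\gamma$ in the box and every vertical segment across the box meets $\beta$. Let $U$ be their union. Then $|f-c|\ge\gamma$ off $U$. Also $\bar f\to f$ uniformly on $\mathbb R^d$, and $\nabla\bar f\to\nabla f$ uniformly on $U$.

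Put $s_n(x)=(\bar f(x)-c)/\varepsilon$. A point $x$ of a box is determined by $s=s_n(x)$ and by the point $y\in\beta$ on its vertical segment. We write $x=x_n(y,s)$. For fixed $(y,s)$, this point exists for large $n$ and tends to $y$, and

$$dx=(1+o(1))\,\varepsilon\,\frac{ds\,d\mathcal H(y)}{|\nabla f(y)|}.\tag{2.8}$$

The factor $1+o(1)$ is bounded uniformly in $(y,s)$. Cauchy's mean value theorem gives $f(x)-c=(1+o(1))(\bar f(x)-\bar f(y))$, uniformly in the box. That is,

$$(f(x)-c)/r=(1+o(1))\big(\kappa_ns-m_n(y)\big).\tag{2.9}$$

Note that $b^{d-1}\varepsilon\theta_n=\varepsilon\delta^2$. Integrating along vertical segments gives, for any set $Q$ of diameter $O(b)$,

$$\int_Ue^{-|s_n|}\le C\varepsilon,\qquad\int_{Q\cap U}e^{-|s_n|}\le Cb^{d-1}\min(b,\varepsilon)\le C\varepsilon\delta^2.\tag{2.10}$$

We also need local coordinates. Fix $(y,s)$, assume $\theta_n\to\theta$, and put $x=x_n(y,s)$ and $e=\nabla f(y)/|\nabla f(y)|$. Describe a point $x'$ with $|x'-x|\le2b$ by $(z,\tau)\in T_y\times\mathbb R$, where

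$$x'\in x+bz+\mathbb Re,\qquad s_n(x')=s+\theta_n\tau.$$

Near $x$ we have $\nabla\bar f=\nabla f(y)+o(1)$, and $\varepsilon\theta_n/b=1-\theta_n$. Hence this is a change of variables with

$$\frac{x'-x}b\to t(z,\tau),\qquad dx'=(1+o(1))\,\varepsilon\delta^2\,\frac{dz\,d\tau}{|\nabla f(y)|}.\tag{2.11}$$

Its domain converges to $\{|t(z,\tau)|\le2\}$, up to a null set. On the domain, $|z|\le2$ and $(1-\theta_n)|\tau|\le C$, so

$$e^{-|s_n(x')|}\le Ce^{|s|}e^{-|\tau|}.\tag{2.12}$$

**Moment bounds.** Let $\pi_n$ be defined like $f_n$, but with the sum extended over $i\le N$. Let $Z_n$ stand for either $(f_n-\bar f)/\varepsilon$ or $(\pi_n-\bar f)/\varepsilon$. Put $w=g$ on $C(c)$ and $w=-g$ elsewhere, and set

$$J_n(x)=w(x)\big(I\{s_n(x)\ge0\}-I\{Z_n(x)\ge-s_n(x)\}\big).$$

In the version with $f_n$, the difference $D_n-\int J_n$ is nonrandom. Let $S_n=a_n\int(J_n-EJ_n)$, in the version with $\pi_n$. Given $N=n$, $S_n$ has the law of $a_nD_n$ plus a constant.

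**LEMMA 2.1.** *In both versions, $\|J_n(x)\|_4\le Cr^pe^{-|s_n(x)|}$ on $U\setminus\beta$, and*

$$\sup_{U^c}\|J_n(x)\|_4+\int_{U^c}\|J_n(x)\|_4\,dx\le Ce^{-\gamma nh}.$$

*Consequently $\int\|J_n\|_4\le Cr^p\varepsilon$, and $\int_Q\|J_n\|_4\le Cr^p\varepsilon\delta^2$ for sets $Q$ of diameter $O(b)$.*

PROOF. Write $K_x=K((x-X_1)/b)$. For $|\lambda|\le1/\varepsilon$,

$$\log Ee^{\lambda Z_n(x)}\le nE\big(e^{\lambda\varepsilon K_x}-1-\lambda\varepsilon K_x\big)\le C\lambda^2.\tag{2.13}$$

Also $|J_n|\le|w|\,I\{|Z_n|\ge|s_n|\}$. By (G) and (2.9), $|w|\le Cr^p(1+|s_n|)^p$ on $U\setminus\beta$. Taking $\lambda=\pm8$ proves the first bound. Off $U$ we have $|s_n|\ge\gamma/\varepsilon$, and taking $|\lambda|$ to be a small multiple of $1/\varepsilon$ gives $\|J_n(x)\|_4\le Ce^{-\gamma nh}$.

It remains to integrate over the complement of a large fixed ball. There $\bar f<c$, so $J_n(x)\ne0$ requires at least $k=cnh/\sup|K|$ points within distance $b$ of $x$. Their expected number is $nh\tilde f(x)$, where $\tilde f(x)=h^{-1}\int_{|v-x|\le b}f(v)\,dv$. Chernoff's inequality bounds the probability by $(C\tilde f(x))^k$. If the ball is large, then $C\tilde f\le1/e$ outside it, so

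$$\|J_n(x)\|_4\le C\tilde f(x)e^{-k/4}.$$

Since $\int\tilde f\le C$, the second bound follows. The last assertions follow from (2.10), $r\ge\varepsilon$ and $\delta^2\ge h$. $\square$

In the Poisson version,

$$\operatorname{Cov}(Z_n(x),Z_n(x+bt))=\int K(v)K(v+t)f(x-bv)\,dv,$$

and in the other version the covariance differs from this by $O(h)$. The jumps of $Z_n$ are $O(\varepsilon)$. Hence the multivariate central limit theorem and the $L^2$-continuity of translations show that, if $x_n\to y\in\beta$ and $(x_{n,j}-x_n)/b\to t_j$, then

$$(Z_n(x_{n,j}))_j\xrightarrow d(Z(t_j))_j.\tag{2.14}$$

By (2.13), all moments of $Z_n(x)$ are uniformly bounded.

**LEMMA 2.2.** *Under* (L), *$\delta^{2-k}ES_n^k\to\Gamma_k$ for $k=2,3$.*

PROOF. We have

$$ES_n^k=a_n^k\int\operatorname{cum}\big(J_n(x_0),\ldots,J_n(x_{k-1})\big)\,dx_0\cdots dx_{k-1}.$$

The cumulant is at most $C\prod_j\|J_n(x_j)\|_4$ in absolute value. By independence it vanishes unless $|x_j-x_0|\le2b$ for all $j$. By Lemma 2.1, its integral over $x_1,\ldots,x_{k-1}$ is therefore at most

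$$C\|J_n(x_0)\|_4\,(r^p\varepsilon\delta^2)^{k-1}.$$

Since $a_n=(r^p\varepsilon\delta)^{-1}$, the points $x_0\notin U$ contribute $o(\delta^{k-2})$.

On $U$, use a continuous partition of unity subordinate to the boxes. Apply (2.8) to $x_0$ and (2.11) to the other points. The scale factors multiply to

$$a_n^k\,r^{kp}\,\varepsilon\,(\varepsilon\delta^2)^{k-1}=\delta^{k-2}.$$

By (G), (L) and (2.9), $w(x_j)/r^p\to\omega_y(\kappa(s+\theta\tau_j)-m(y))$ almost everywhere, where $\tau_0=0$. By (2.14), the rescaled cumulant thus converges almost everywhere to the integrand in (2.1). The inner integrals converge by (2.12). They are bounded by $Ce^{-|s|}$, so the outer integral converges too. $\square$

**LEMMA 2.3.** *Under* (B), *$\liminf\operatorname{Var}S_n>0$.*

PROOF. Passing to a subsequence, assume $\theta_n\to\theta$ and $\kappa_n\to\kappa$. Let $H_0=1$, $H_1(x)=x$ and $H_2(x)=x^2-1$. Let $\ell\ge0$ be a continuous function, supported in one box and positive at some point of $\beta$. For $k\in\{1,2\}$ and $s_0\in\mathbb R$ define, in the Poisson version,

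$$F_n=\frac1{\varepsilon\delta}\int\ell(x)\,I\{s_0\le s_n(x)\le s_0+1\}\,H_k(Z_n(x)/\sigma_0)\,dx.$$

By (2.10), $\operatorname{Var}F_n\le C$. By the Cauchy–Schwarz inequality, it suffices to keep $\operatorname{Cov}(S_n,F_n)$ away from zero.

If $\kappa>0$, take $k=2$, and choose $\ell$ so that one of $g_\pm$ is positive on $\beta\cap\operatorname{supp}\ell$. If $\kappa=0$, then (B.ii) holds. In that case take $k=1$, and let $\beta\cap\operatorname{supp}\ell$ lie in a connected part of $O$. There $m_n$ has one sign and $|m_n|\ge\gamma$.

In both cases (2.9) shows that, for each $y\in\beta\cap\operatorname{supp}\ell$,

$$w(x_n(y,s))/r^p-\omega_y(\kappa s-m_n(y))\to0$$

in measure on bounded sets of $s$. With $\varphi$ the standard normal density,

$$\operatorname{Cov}\big(I\{Z(0)\ge-s\},\,H_k(Z(t)/\sigma_0)\big)=\rho(t)^kH_{k-1}(-s/\sigma_0)\,\varphi(s/\sigma_0).$$

The changes of variables and the bounds used for Lemma 2.2 now give

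$$\operatorname{Cov}(S_n,F_n)=\int_\beta\frac{\ell(y)}{|\nabla f(y)|^2}\,\Upsilon_y(m_n(y))\,d\mathcal H(y)+o(1),$$

where

$$\Upsilon_y(\mu)=-\int\omega_y(\kappa s-\mu)\,H_{k-1}(-s/\sigma_0)\,\varphi(s/\sigma_0)\,L_y(s)\,ds,$$

$$L_y(s)=\int\rho(t(z,\tau))^k\,I\{s_0\le s+\theta\tau\le s_0+1\}\,dz\,d\tau.$$

There are three cases.

*Case $\kappa=0$.* Here $\theta=1$, so $\Upsilon_y(\mu)=-\sigma_0\,\omega_y(-\mu)\int_{T_y}\rho$. Since $\int K=1$,

$$\int_{T_y}R(z)\,dz=c\int_{\mathbb R}\Big(\int_{T_y}K(z+ae)\,dz\Big)^2da>0.$$

So $\Upsilon_y(m_n(y))$ has the same sign for all $y\in\beta\cap\operatorname{supp}\ell$, and for each such $y$ it stays away from zero.

*Case $\kappa>0$, $\theta=1$.* Now $L_y=\int_{T_y}\rho^2>0$ is constant. The function $\omega_y$ is nondecreasing and nonconstant, so $\int\omega_y(\kappa s-\mu)\,s\,\varphi(s/\sigma_0)\,ds>0$. Hence $\Upsilon_y(\mu)>0$ for all $\mu$.

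*Case $\kappa>0$, $\theta<1$.* Here $L_y\ge0$ is positive on $(s_0,s_0+1)$. It vanishes for $|s-s_0|>C_0$, with $C_0$ independent of $y$ and $s_0$. Choose $|s_0|>C_0+1/\kappa$, with the sign of $s_0$ that of the positive weight $g_\pm$. Then $s\,\omega_y(\kappa s-\mu)>0$ on the support of $L_y$ whenever $|\mu|\le1$. Again $\Upsilon_y(\mu)>0$.

In the last two cases $\Upsilon_y$ is continuous, so its minimum over $[-1,1]$ is positive. Since $|m_n|\le1$, the lemma follows. $\square$

**Completion of the proof.** Apply Proposition 2.1 to $\zeta_j=a_n\int_{Q_j}(J_n-EJ_n)$. We have $\delta\le1$ and $h^{1/2}/\delta=(b+\varepsilon)^{1/2}\to0$. Condition (i) follows from Lemma 2.1, and (ii) is Lemma 2.3. For (iii), take a small ball around a point where $f=c/4$, at a positive distance from $U$. For cubes meeting it,

$$\|\zeta_j\|_2\le Ca_nhe^{-\gamma nh}\le Ch^{1/2}\varepsilon^{-p-1}e^{-\gamma nh},$$

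which gives (iii). The proposition and Lemma 2.2 yield all the assertions of Theorem 1. $\square$

### 2.5. Proof of Theorem 2

In both cases $\delta\to0$. By Proposition 2.1 and Lemma 2.2, it suffices to show that $\Gamma_3>0$.

(a) When $\theta=1$, we can integrate out $s$ and the $\tau_j$ in (2.1). With $\Omega_y(a)=\int_0^{-a}\omega_y(\kappa s-m(y))\,ds$, this gives

$$\Gamma_k=\int_\beta\frac{d\mathcal H(y)}{|\nabla f(y)|^k}\int_{T_y^{k-1}}\operatorname{cum}\Big(\Omega_y(Z(0)),\big(\Omega_y(Z(z_j))\big)_{j=1}^{k-1}\Big)\prod_jdz_j.\tag{2.15}$$

For the excess risk, $\Omega_y(a)=\kappa a^2/2+m(y)a$. By Wick's formula, the inner integral for $k=3$ equals

$$\kappa^3\iint_{T_y^2}R(z_1)R(z_2)R(z_1-z_2)\,dz_1\,dz_2+3\kappa\,m(y)^2\Big(\int_{T_y}R\Big)^2.$$

The double integral is a positive multiple of the integral of the cube of the Fourier transform of $R|_{T_y}$. This transform is nonnegative and not identically zero, so $\Gamma_3>0$.

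(b) Here $\kappa=1$, $m=0$ and $dz\,d\tau=|\nabla f(y)|\,dt$. By the symmetry of $Z$,

$$\Gamma_3=2\int_\beta\frac{d\mathcal H}{|\nabla f|}\int_0^\infty s^{3p}M(s)\,ds,$$

where

$$M(s)=\iint_{|t_1|,|t_2|\le2}\operatorname{cum}\big(I\{Z(0)>s\},I\{Z(t_1)>s\},I\{Z(t_2)>s\}\big)\,dt_1\,dt_2.$$

The function $M$ is bounded and continuous. The cumulant is at least

$$P\{Z(0)>s,\,Z(t_1)>s,\,Z(t_2)>s\}-3P\{Z(0)>s\}^2.$$

Let $t_1,t_2$ lie in a small ball on which $\rho\ge0.9$. The residuals $Z(t_j)-\rho(t_j)Z(0)$ are independent of $Z(0)$ and have variance at most $\sigma_0^2$. So for large $s$ the first probability is at least $\frac12P\{Z(0)>1.2s\}$. Since $1.2^2<2$, this is of larger order than $P\{Z(0)>s\}^2$. Thus $M(s)>0$ for all large $s$, and therefore $\Gamma_3>0$ for all large $p$. $\square$

### 2.6. Proof of Theorem 3

We use the version of $J_n$ built from $f_n$. The boxes may be taken to be disjoint intervals, one around each $y\in\beta$. Now $a_n=(r^p\varepsilon\sqrt{\theta_n})^{-1}$. By Lemma 2.1, the part of $a_n\int J_n$ outside $U\cap\{|s_n|\le L\}$ has $L^4$-norm at most $Ce^{-L}+o(1)$. The remaining part is

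$$\theta_n^{-1/2}\sum_{y\in\beta}\int_{-L}^L\frac{J_n(x_n(y,s))}{r^p\,|\bar f'(x_n(y,s))|}\,ds.\tag{2.16}$$

Its integrand is bounded, and

$$\frac{x_n(y,s)-x_n(y,0)}b\to\frac{(1-\theta)s}{\theta f'(y)}.$$

The convergence (2.14) holds jointly over $y\in\beta$, with independent limits, since the cross-covariances are $O(h)$. Write each moment of (2.16) as a multiple integral and apply dominated convergence. The moments converge to those of $\sum_y\Xi_y$ with the integrals restricted to $[-L,L]$. As these variables are bounded, convergence in law follows. Now let $L\to\infty$. The $L^4$ bound also gives convergence of means and variances, so the limit has variance $\Gamma_2>0$.

If $\kappa>0$, then $J_y(t,s)\ge0$ for $|s|>1/\kappa$. The limit is then bounded below and nondegenerate, so it is not normal. If $\kappa=0$, then $\theta=1$, and $\Xi_y$ is distributed as $-\omega_y(-m(y))Z(0)/|f'(y)|$. So the limit is normal. $\square$

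### 2.7. Proof of Theorem 4

Call a compactly supported $C^\infty$ density *admissible* if it satisfies (D), is harmonic near $\beta$, and has $x\cdot\nabla f(x)<0$ on $\beta$. The last condition makes $C(c)$ strictly star-shaped, with $\beta$ a smooth radial graph over the sphere. For a suitable $c$, which we fix, a spherically symmetric admissible density exists.

**LEMMA 2.4.** *Let $f_0$ be admissible, $k\ge1$ and $\eta>0$. For every small $b$ there are arbitrarily large $n$, and admissible densities $f$, with the following properties. The difference $f-f_0$ is supported in $\{f_0>c/2\}$ and has $C^k$-norm less than $\eta$. Under $f$, with $h=b^d$, an affine image of $D_n$ is within Lévy distance less than $\eta$ of $|Z_0|$.*

PROOF. In this proof $\beta$, $C(c)$ and $U$ refer to $f_0$, and $f_0$ is harmonic near $\overline U$. Put $K_b=b^{-d}K(\cdot/b)$. For small $b$, the mean value property gives $K_b*f_0=f_0$ on $U$. Off $U$, the function $K_b*f_0-c$ has the sign of $f_0-c$ and is bounded away from zero. Fix such a $b$.

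Let $\phi$ be smooth, supported in $\{f_0>c/2\}$ and harmonic near $\beta$, with $\int\phi=0$. Put $f=f_0+n^{-1/2}\phi$. For large $n$, $f$ is admissible and $C^k$-close to $f_0$. At a point $x\in U$ with $f_0(x)=c+s/\sqrt n$,

$$f(x)\ge c\iff s\ge-\phi(x),$$

$$f_n(x)\ge c\iff s\ge-\sqrt n\,(f_n-Ef_n)(x)-K_b*\phi(x).$$

Along convergent sequences of points, the finite-dimensional distributions of $\sqrt n(f_n-Ef_n)$ converge to those of a centered Gaussian field $\mathbb G$. This field is mean-square continuous, and has positive variance on $\beta$ if $b$ is small.

By Chebyshev's inequality, the probability that $x\in\mathbb C_n(c)\,\Delta\,\{f\ge c\}$ is at most $C/(1+s^2)$ on $U$. Off $U$ it is at most $C\operatorname{Var}f_n(x)$, whose integral is $O(1/n)$. Truncation in $s$ and the moment argument of Section 2.6 therefore give

$$\sqrt n\,D_n\xrightarrow d\int_\beta|\mathbb G+K_b*\phi-\phi|\,d\mu,\qquad d\mu=\frac{d\mathcal H}{|\nabla f_0|}.\tag{2.17}$$

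Next, $K_b*\phi-\phi$ can be made arbitrarily close in $L^1(\mu)$ to any $q\in L^1(\mu)$. To see this, approximate $-q$ by a continuous function and solve the Dirichlet problem in $C(c)$ with these boundary values. A slight dilation of the solution is harmonic near $C(c)$ and has almost the same values on $\beta$. Multiply it by a cutoff that equals one near $\beta$ and is supported in a thin shell. Restore $\int\phi=0$ by adding a multiple of a fixed bump in the interior of $C(c)$. As the shell shrinks, $\int|\phi|\to0$, so $K_b*\phi\to0$ uniformly.

It remains to choose $q$. Let $I\subset\beta$ be a small cap around a point $y_0$. Since $d\ge2$, the measure $\mu$ has no atoms. So there are measurable $e_j:\beta\to\{-1,1\}$ with $\int e_jv\,d\mu\to0$ for all $v\in L^1(\mu)$. Put $q=0$ on $I$ and $q=Me_j$ off $I$. We have

$$|\mathbb G+Me_j|=M+e_j\mathbb G+2(-e_j\mathbb G-M)_+.$$

Hence, almost surely as $j,M\to\infty$,

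$$\int_\beta|\mathbb G+q|\,d\mu-M\mu(\beta\setminus I)\to\int_I|\mathbb G|\,d\mu.$$

Finally, $\mu(I)^{-1}\int_I|\mathbb G|\,d\mu\to|\mathbb G(y_0)|$ in mean as $I$ shrinks to $y_0$. Choosing $I$, then $(j,M)$, then $\phi$, and then $n$ in (2.17) proves the lemma. $\square$

For fixed $n$ and $h$, the law of $D_n$ is weakly continuous at each admissible $f$, under uniform convergence of densities with a common compact support. Indeed, the laws of the samples converge in total variation, and the level sets converge in measure.

Now apply Lemma 2.4 repeatedly. At stage $k$ we obtain a density $f^{(k)}$, a bandwidth $b^{(k)}<1/k$, and a sample size $n_k>n_{k-1}$ with $n_k(b^{(k)})^d\ge k$. We also obtain an affine image of $D_{n_k}$ within Lévy distance less than $1/k$ of $|Z_0|$.

Choose the successive values of $\eta$ so small that $f^{(k)}$ converges in every $C^l$, and that all these Lévy bounds persist for the limit $f$. Also keep $f$ so close in $C^1$ to the initial density that (D) holds and $\beta$ is a radial graph. Put $b_n=b^{(k)}$ for $n_k\le n<n_{k+1}$. Then (H) holds, and the affine images of $D_{n_k}$ converge in law to $|Z_0|$. The last assertion of the theorem follows by convergence of types. $\square$

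### 2.8. Remarks on the variance

When $\theta=1$, formula (2.15) is simpler than (2.1). If also $g=|f-c|^p$ and $\kappa>0$, let $\mu=m/\kappa$ be the limiting ratio of the bias to $\varepsilon$. Then

$$\frac{nb}{\varepsilon^{2p}}\operatorname{Var}D_n\to\frac1{(p+1)^2}\int_\beta\int_{T_y}\operatorname{Cov}\big(|Z(0)+\mu(y)|^{p+1},\,|Z(z)+\mu(y)|^{p+1}\big)\,dz\,\frac{d\mathcal H(y)}{|\nabla f(y)|^2}.$$

*The excess risk under a bivariate normal model.* Let $f$ be the standard normal density on $\mathbb R^2$, and let $K$ be a spherically symmetric probability density. Take a bandwidth of the optimal order, $b=b_0n^{-1/6}$. Then $\beta$ is the circle of radius $\varrho=\sqrt{-2\log(2\pi c)}$, on which $|\nabla f|=c\varrho$ and

$$\mu=\tfrac12\,b_0^3\,c\,(\varrho^2-2)\int t_1^2K(t)\,dt.$$

For $g=|f-c|$, Theorem 1 shows that $n^{3/4}(D_n-ED_n)$ is asymptotically normal with mean zero and variance

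$$\frac{2\pi}{b_0^3c^2\varrho}\int_{-1}^1\Big(\tfrac12R(z,0)^2+\mu^2R(z,0)\Big)\,dz.$$

By Theorem 2(a), $\mathcal K(D_n)$ is of exact order $n^{-1/12}$.
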